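\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\rat{\mathrm{Rat}}
\def\Per{\mathrm{Per}}
\def\Fix{\mathrm{Fix}}
\def\Crit{\mathrm{Crit}}
\def\bif{\mathrm{bif}}
\def\dist{\operatorname{dist}}
\def\un{\underline{n}}
\def\ur{\underline{\rho}}

\title[Quantitative equidistribution: a short proof]{Quantitative equidistribution towards the bifurcation currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be an algebraic family of degree $d$ rational maps, or a subvariety of their moduli space. Gauthier, Okuyama and Vigny proved that the parameters with $p$ non-repelling cycles of large periods equidistribute exponentially fast towards the bifurcation current $T_\bif^p$. We give a short proof of their theorem. The key step is to evaluate the potential of the non-attracting periodic points at a critical point, which takes one application of the contraction principle.
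\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$. A rational map $f$ of degree $d$ on $\P^1$ has a unique measure of maximal entropy $\mu_f$, whose Lyapunov exponent we denote by $L(f)$. In a holomorphic family, $L$ is a continuous psh function of the parameter. DeMarco \cite{DeM} showed that the support of $T_\bif:=dd^cL$ is the bifurcation locus, and Bassanelli and Berteloot \cite{BB07} introduced the powers $T_\bif^p$ to detect stronger bifurcations.

These currents are approximated in \cite{BB09} by means of the hypersurfaces $\Per_n(w)$ of maps having a cycle of period $n$ and multiplier $w$. For a single map, Okuyama \cite{Oku} found a speed of convergence for the underlying approximation of $L(f)$ by multipliers. Gauthier, Okuyama and Vigny \cite{GOV} obtained a locally uniform speed. They deduced Theorem~\ref{thm:A} below, on which their count of hyperbolic components rests. Our purpose is to simplify its proof.

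\begin{notation}
Let $\rat_d$ be the space of degree $d$ rational maps and $\cM_d$ its quotient by conjugacy. With $\mu$ the M\"obius function, put
\[
d_n:=\sum_{k|n}\mu(n/k)(d^k+1),\qquad \sigma_i(n):=\sum_{k|n}k^i .
\]
Then $d_n\geq d^n-\sum_{1\le k\le n/2}d^k\geq d^n/2$. For $0<r\le1$, put
\[
L_n^r(f):=\frac1{d_n}\int_0^{2\pi}\log|p_n(f,re^{i\theta})|\,\frac{d\theta}{2\pi},
\]
where $p_n$ is the multiplier polynomial defining $\Per_n(w)$, see \S\ref{sec:mult}.
\end{notation}

\subsection*{Statement of the main results}

Let $\Lambda$ be a quasi-projective variety of dimension $m$ with a morphism $\lambda\mapsto[f_\lambda]$ to $\cM_d$. This covers both algebraic families and subvarieties of $\cM_d$. For $\un=(n_1,\dots,n_p)$ and $\ur\in\,]0,1]^p$, consider the current
\[
T^p_{\un}(\ur):=\frac1{d_{n_1}\cdots d_{n_p}}\int_{[0,2\pi]^p}\bigwedge_{j=1}^p[\Per_{n_j}(\rho_je^{i\theta_j})]\,\frac{d\theta_1\cdots d\theta_p}{(2\pi)^p}
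=\bigwedge_{j=1}^pdd^cL_{n_j}^{\rho_j}.
\]
The two expressions agree by the Poincar\'e--Lelong formula and Fubini's theorem (see \cite{BB09}). We work with the second.

\begin{Theorem}[Gauthier--Okuyama--Vigny]\label{thm:A}
To each compact set $K\subset\Lambda$ corresponds a constant $C(K)>0$ with the following property. If $1\le p\le\min\{m,2d-2\}$ and $\Psi$ is a continuous DSH form of bidegree $(m-p,m-p)$ supported in $K$, then for all $\un$ and $\ur$,
\[
\bigl|\langle T^p_{\un}(\ur)-T^p_\bif,\Psi\rangle\bigr|\le C(K)\max_{1\le j\le p}\Bigl((1+|\log\rho_j|)\frac{\sigma_2(n_j)}{d^{n_j}}\Bigr)\|\Psi\|^*_{\mathrm{DSH}}.
\]
\end{Theorem}

As in \cite{GOV}, we estimate $L_n^r-L$ (Section~\ref{sec:lyap}) and then integrate by parts (Section~\ref{sec:main}). The difficulty, and the simplification, lie in the first step.

In \cite{GOV}, a formula for $\log|f'|$ is summed over all fixed points of $f^n$. This produces two kinds of unbounded terms: the logarithms of the distances from $f^n(c)$ to $c$, for $c$ critical, and those of the attracting multipliers. To cancel them, one restricts to generic maps and turns the multipliers back into distances. One then applies a parametric form \cite{GV} of Przytycki's lemma, which locates $c$ with respect to the attracting basins and the Julia set.

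We sum over the \emph{non-attracting} points only. The error is then the value at the critical points of one potential, which is finite there for every map. To estimate it at $c$, we only ask whether a small ball around $c$ contains a fixed point of $f^n$ (Lemma~\ref{lem:key}). The attracting multipliers never appear, and the genericity argument and the lemma of \cite{GV} are no longer needed. Of the dynamics on the Fatou set, we use only Fatou's bound on the number of attracting cycles.

Several ingredients are borrowed. The identities of Lemma~\ref{lem:id}, which we reprove, are due to Okuyama \cite{Oku} and to Okuyama and Stawiska (see \cite[\S3.1]{GOV}). Contraction near a critical point is the idea behind Przytycki's lemma \cite{Prz}. The closest precedent for our summation is \cite[\S3]{Oku}, where the superattracting points of a single map are deleted. Deleting all the attracting points is what gives uniformity.

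The argument loses a factor $n$ at exactly one place. In Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:A}, we remove this loss.

\begin{Theorem}\label{thm:B}
Theorem~\ref{thm:A} holds with $\sigma_1(n_j)+|\log\rho_j|$ in place of $(1+|\log\rho_j|)\sigma_2(n_j)$.
\end{Theorem}

\section{Preliminaries}

\subsection{Currents and DSH forms}\label{sec:dsh}

We normalize $dd^c\log|z|=\delta_0$. Embed $\Lambda$ in $\P^N$ and let $\beta=dd^c\log\|x\|$ be the Fubini--Study form. The mass of a positive closed current $T$ of bidimension $(k,k)$ on $\Lambda$ is $\|T\|:=\int_\Lambda T\wedge\beta^k$. A form $\Psi$ is DSH if $dd^c\Psi=T^+-T^-$ with $T^\pm$ positive, closed and of finite mass, and $\|\Psi\|^*_{\mathrm{DSH}}$ is the infimum of $\|T^+\|+\|T^-\|$.

The variety $\Lambda$ may be singular; smooth forms on it are local restrictions of smooth ambient forms. We shall use that $dd^cu_1\wedge\dots\wedge dd^cu_p$ is weakly continuous under locally uniform convergence of the continuous psh functions $u_j$. See \cite{Dem} for these notions.

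\subsection{The dynamical Green function}\label{sec:green}

Let $\dist$ be the distance of the metric $|dz|/(1+|z|^2)$ on $\P^1$, let $[z,w]=\sin\dist(z,w)\le 1$ be the chordal distance, and let $\omega$ be the spherical probability measure. Then $dd^c\log[\cdot,w]=\delta_w-\omega$. For $f\in\rat_d$, put
\[
f^\#(z):=|f'(z)|\frac{1+|z|^2}{1+|f(z)|^2},\qquad M(f):=\max_{\P^1}f^\# .
\]
We have $L(f)=\int\log f^\#\,d\mu_f$, and $M(f)\ge\sqrt d$ because $\int (f^\#)^2\omega=d$.

Let $F$ be a homogeneous lift of $f$, and view $\tau:=\log\|F\|-d\log\|\cdot\|$ as a function on $\P^1$. It is classical that $\mu_f=\omega+dd^cg$ for the continuous function $g=\sum_{k\ge0}d^{-k-1}\tau\circ f^k+\mathrm{const}$, and that $f^*\mu_f=d\,\mu_f$ and $f_*\mu_f=\mu_f$. The kernel
\[
\Phi(z,w):=\log[z,w]-g(z)-g(w)
\]
satisfies $dd^c\Phi(\cdot,w)=\delta_w-\mu_f$. Its $\mu_f$-mean in $w$ is therefore harmonic in $z$, hence constant. We fix the additive constant in $g$ by requiring
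\begin{equation}\label{eq:norm}
\int\Phi(z,w)\,d\mu_f(w)=0\qquad\text{for all }z .
\end{equation}
Finally, put
\[
\ell(f):=\log M(f)+\|g\|_\infty\ \ge\ \tfrac12\log2,\qquad C([f]):=\inf_{f_1\in[f]}\ell(f_1).
\]
Integrating \eqref{eq:norm} against $\omega$ gives $\int g\,d(\omega+\mu_f)=-1/2$. So $g$ takes the value $-1/4$, and $\|g\|_\infty\le\frac14+\max\tau-\min\tau$. Thus $\ell$ is locally bounded on $\rat_d$. As the quotient map is open, $C$ is locally bounded on $\cM_d$.

\subsection{Periodic points and multiplier polynomials}\label{sec:mult}

We regard the critical points $\Crit(f)$ and the fixed points $\Fix(f^n)$ as divisors, of degrees $2d-2$ and $d^n+1$. Sums over them, and over preimages, count multiplicities. The dynatomic divisor
\[
\Fix^*(f^n):=\sum_{k|n}\mu(n/k)\Fix(f^k)
\]
has degree $d_n$ and satisfies $0\le\Fix^*(f^n)\le\Fix(f^n)$. The multiplier polynomial is given by $p_n(f,w)^n=\prod_{x\in\Fix^*(f^n)}((f^n)'(x)-w)$, and its coefficients are regular functions on $\cM_d$; see \cite[Chapter 4]{Sil}. By Jensen's formula,
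\begin{equation}\label{eq:jensen}
L_n^r(f)=\frac1{nd_n}\sum_{x\in\Fix^*(f^n)}\log\max\{|(f^n)'(x)|,r\}.
\end{equation}
This function of $[f]$ is continuous, since the roots of $p_n$ vary continuously.

A cycle is attracting if its multiplier has modulus $<1$, zero included. By Fatou's theorem \cite[Theorem 8.6]{Mil}, the immediate basin of such a cycle contains a critical point. So $f$ has at most $2d-2$ attracting cycles.

\section{Approximating the Lyapunov exponent}\label{sec:lyap}

The following statement contains \cite[Theorem 3.1]{GOV}.

\begin{theorem}\label{thm:approx}
For some $A$ depending only on $d$, and all $f\in\rat_d$, $n\geq1$ and $0<r\le1$,
\[
|L_n^r(f)-L(f)|\le A\,\frac{C([f])\,\sigma_2(n)+|\log r|}{d^n}.
\]
\end{theorem}

Fix $f$ and $n$. Write $h:=f^n$ and $D:=d^n$, and abbreviate $L(f)$, $M(f)$, $\ell(f)$ to $L$, $M$, $\ell$. In this section, the constants in $O(\cdot)$ depend only on $d$.

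\subsection{Three identities}

\begin{lemma}\label{lem:id}
For all $z,a\in\P^1$,
\begin{align}
\log f^\#(z)&=L+\sum_{c\in\Crit(f)}\Phi(z,c)+2g(f(z))-2g(z),\label{eq:i}\\
\Phi(h(z),a)&=\sum_{y\in h^{-1}(a)}\Phi(z,y),\label{eq:ii}\\
\Phi(h(z),z)&=\sum_{x\in\Fix(h)}\Phi(z,x).\label{eq:iii}
\end{align}
\end{lemma}

\begin{proof}
In each line the two sides have the same $dd^c$ in $z$, namely
\[
\Crit(f)+2\omega-2f^*\omega,\qquad h^*\delta_a-D\mu_f,\qquad \Fix(h)-(D+1)\mu_f .
\]
So they differ by a constant, and it is enough to compare their $\mu_f$-means. By \eqref{eq:norm} and the invariance of $\mu_f$, both means are $L$ in \eqref{eq:i} and both are $0$ in \eqref{eq:ii}. In \eqref{eq:iii} the right side has mean $0$, so the left side has a finite mean $I$. Using $h^*\mu_f=D\mu_f$, and then \eqref{eq:ii} with $z=a$, we get
\[
DI=\int\sum_{y\in h^{-1}(a)}\Phi(a,y)\,d\mu_f(a)=\int\Phi(h(a),a)\,d\mu_f(a)=I .
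\]
Hence $I=0$.
\end{proof}

Since chordal distances are at most $1$, identity \eqref{eq:i} gives, for each critical point $c$,
\begin{equation}\label{eq:lip}
f^\#(z)\le e^{L+4d\|g\|_\infty}[z,c].
\end{equation}
As $M\ge1$, it follows that $-4d\|g\|_\infty\le L\le\log M$. In particular $L=O(\ell)$.

\subsection{The potential of the non-attracting points}

Let $Y$ be the set of attracting fixed points of $h$. They are simple fixed points, and Fatou's bound gives
\begin{equation}\label{eq:fatou}
\#Y\le(2d-2)n .
\end{equation}
Let $X:=\Fix(h)-Y$ be the divisor of the remaining fixed points, and put
\[
U(z):=\sum_{x\in X}\Phi(z,x),\qquad \varepsilon:=\tfrac14M^{-n}e^{-4d\|g\|_\infty}.
\]
Note that $\log(1/\varepsilon)=O(n\ell)$.

\begin{lemma}\label{lem:key}
For every critical point $c$ of $f$,
\begin{equation}\label{eq:key}
U(c)=\sum_{y\in Y,\ [c,y]>\varepsilon}\log\frac1{[c,y]}+O(n\ell).
\end{equation}
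In particular $U(c)=O(n^2\ell)$.
\end{lemma}

\begin{proof}
Let $B:=\{z:[z,c]\le\varepsilon\}$. By \eqref{eq:lip}, we have $h^\#\le M^{n-1}f^\#\le1/4$ on $B$. The cap $B$ is geodesically convex and $[\cdot,\cdot]\le\dist\le\frac\pi2[\cdot,\cdot]$, so $h$ is $\frac12$-Lipschitz on $B$ for the chordal distance. We claim that, for $z\neq c$ close to $c$,
\begin{equation}\label{eq:ratio}
\frac\varepsilon2\ \le\ \frac{[h(z),z]}{\prod_{y\in Y\cap B}[z,y]}\ \le\ \frac32 .
\end{equation}

If $B$ contains a fixed point $y$ of $h$, then $y$ is attracting and is the only one in $B$. Since $[h(z),y]\le\frac12[z,y]$ on $B$, the triangle inequality puts the ratio between $\frac12$ and $\frac32$.

If $B$ contains no fixed point, the product is empty and $[h(c),c]>\varepsilon/2$. Indeed, $h$ would otherwise map $B$ into itself, and the contraction principle would give a fixed point. This proves the claim.

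Now \eqref{eq:iii} and \eqref{eq:fatou} give, for $z$ not fixed by $h$,
\[
U(z)=\Phi(h(z),z)-\sum_{y\in Y}\Phi(z,y)=\log\frac{[h(z),z]}{\prod_{y\in Y}[z,y]}+O(n\ell).
\]
A critical point does not belong to $X$, so $U$ is finite and continuous at $c$. Letting $z\to c$ and using \eqref{eq:ratio}, we obtain \eqref{eq:key}. The sum in \eqref{eq:key} has $O(n)$ terms, each between $0$ and $\log(1/\varepsilon)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:approx}}

For $x\in\Fix(f^n)$, put $\chi(x):=\frac1n\log^+|(f^n)'(x)|$. This number does not depend on which period $n$ of $x$ is used, and it vanishes on $Y$.

Near a point $x$ of $X$, the map $f$ is invertible and conjugates the germ of $h$ at $x$ to its germ at $f(x)$. So $f$ permutes $X$ and preserves multiplicities. The chain rule then gives $\sum_X\chi=\sum_X\log f^\#$, and the term $2g\circ f-2g$ of \eqref{eq:i} sums to zero over $X$. Therefore
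\[
\sum_{x\in\Fix(f^n)}\chi(x)=\sum_{x\in X}\log f^\#(x)=(d^n+1-\#Y)L+\sum_{c\in\Crit(f)}U(c).
\]
By \eqref{eq:fatou} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:full}
\sum_{x\in\Fix(f^n)}\chi(x)-(d^n+1)L=O(n^2\ell).
\end{equation}
Applying this to each divisor of $n$ and using \eqref{eq:jensen}, we find
\[
d_n\bigl(L_n^1(f)-L\bigr)=\sum_{k|n}\mu(n/k)\Bigl(\sum_{x\in\Fix(f^k)}\chi(x)-(d^k+1)L\Bigr)=O(\sigma_2(n)\ell).
\]
Passing from $1$ to $r$ in \eqref{eq:jensen} changes only the terms with $x\in Y$, each by at most $|\log r|$. Hence $d_n|L_n^r(f)-L_n^1(f)|\le(2d-2)|\log r|$. To conclude, use $d_n\ge d^n/2$ and take the infimum over the conjugacy class of $f$. \qed

\section{From the potentials to the bifurcation currents}\label{sec:main}

Let $\cU$ be the set of functions on $\Lambda$ of the form
\[
u(\lambda)=\frac1{2d_n}\int_0^{2\pi}\log\bigl(|p_n(f_\lambda,re^{i\theta})|^2+\delta\bigr)\frac{d\theta}{2\pi},\qquad n\ge1,\quad r,\delta\in\,]0,1].
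\]
They are smooth and psh. As $\delta$ decreases to $0$ they decrease to $L_n^r$, locally uniformly by Dini's theorem. By Theorem~\ref{thm:approx}, $L$ is also a locally uniform limit of elements of $\cU$.

\subsection{A bound on masses}

The following lemma plays the role of B\'ezout's theorem in \cite{GOV}. Its proof is the usual comparison argument for psh functions of logarithmic growth.

\begin{lemma}\label{lem:mass}
There is $A_\Lambda\ge1$ such that $\|dd^cu\wedge T\|\le A_\Lambda\|T\|$ for every $u\in\cU$ and every positive closed current $T$ of bidimension $(k,k)$ on $\Lambda$, $k\ge1$.
\end{lemma}

\begin{proof}
Let $Q=(Q_1,\dots,Q_s)$ be homogeneous polynomials of the same degree $q$ whose common zero set is $\overline\Lambda\setminus\Lambda$. The function $\varphi:=\log(\|x\|^q/\|Q(x)\|)$ is smooth on $\Lambda$, has compact sublevel sets, and satisfies $dd^c\varphi\le q\beta$.

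The function $M_\lambda:=\inf_{f\in[f_\lambda]}M(f)$ is locally bounded on $\Lambda$. By the Tarski--Seidenberg theorem,
\[
t\longmapsto\sup\{M_\lambda:\ e^{2\varphi(\lambda)}\le t\}
\]
is a finite semi-algebraic function of large $t$. Such a function grows at most polynomially \cite[\S2.6]{BCR}, so $\log M_\lambda\le a\varphi+O(1)$ for some $a\geq0$. The multipliers of period $n$ have modulus at most $M_\lambda^n$, whence $|p_n(f_\lambda,w)|\le(2M_\lambda)^{d_n}$ for $|w|\le1$. Thus every $u\in\cU$ satisfies $u\le a\varphi+O(1)$, and $v:=u-(a+1)\varphi$ has compact superlevel sets.

Choose a smooth convex function $\eta$ on $\R$ with $\eta=0$ on $]-\infty,0]$ and $\eta'=1$ on $[1,+\infty[$. For $t\in\R$, the function $\eta(v+t)$ has compact support. With $S:=T\wedge\beta^{k-1}$, Stokes' formula gives
\[
0=\int dd^c\eta(v+t)\wedge S\ \ge\ \int\eta'(v+t)\,dd^cu\wedge S-(a+1)q\|T\| .
\]
Letting $t\to+\infty$, we get $\|dd^cu\wedge T\|\le(a+1)q\|T\|$ by monotone convergence.
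\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

Write $dd^c\Psi=T^+-T^-$ as in \S\ref{sec:dsh}; this difference is supported in $K$. Take $u_1,\dots,u_p,v_1,\dots,v_p$ in $\cU$, and consider the smooth closed forms
\[
S_j:=\bigwedge_{i<j}dd^cv_i\wedge\bigwedge_{i>j}dd^cu_i .
\]
Since $\bigwedge_j dd^cu_j-\bigwedge_j dd^cv_j=\sum_jdd^c\bigl((u_j-v_j)S_j\bigr)$, we have
\begin{align*}
\Bigl|\Bigl\langle\bigwedge_jdd^cu_j-\bigwedge_jdd^cv_j,\Psi\Bigr\rangle\Bigr|
&=\Bigl|\sum_j\int_K(u_j-v_j)\,S_j\wedge(T^+-T^-)\Bigr|\\
&\le A_\Lambda^{p-1}\bigl(\|T^+\|+\|T^-\|\bigr)\sum_j\sup_K|u_j-v_j|,
\end{align*}
by $p-1$ applications of Lemma~\ref{lem:mass}. Let $u_j\to L_{n_j}^{\rho_j}$ and $v_j\to L$ locally uniformly, and take the infimum over $T^\pm$. This yields
\begin{equation}\label{eq:final}
\bigl|\langle T^p_{\un}(\ur)-T^p_\bif,\Psi\rangle\bigr|\le A_\Lambda^{p-1}\,\|\Psi\|^*_{\mathrm{DSH}}\sum_{j=1}^p\sup_K|L_{n_j}^{\rho_j}-L| .
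\end{equation}
Theorem~\ref{thm:A} now follows from Theorem~\ref{thm:approx}. As in \cite{GOV}, one may take for $C(K)$ a constant depending only on $d$ and $\Lambda$, multiplied by $\sup_{\lambda\in K}C([f_\lambda])$. \qed

\section{Complement: a faster speed of convergence}\label{sec:sharp}

We return to the notation of Section~\ref{sec:lyap}. The next lemma is in the spirit of \cite[Lemma 2.3]{DPU}. We prove it by making Fatou's argument quantitative.

\begin{lemma}\label{lem:sharp}
The sum in \eqref{eq:key} is $O(n\ell)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of points of $Y$ whose Fatou component contains a critical point of $f$. Distinct points of $Y$ lie in distinct components, so $\#E\le2d-2$ and $E$ contributes $O(n\ell)$ to the sum.

By Fatou's theorem, every cycle in $Y$ meets $E$. Hence $Y\setminus E$ is a disjoint union of at most $2d-2$ orbit segments $y,\dots,f^{k-1}(y)$ with $k<n$ and $y':=f^k(y)\in E$. By \eqref{eq:lip}, such a segment contributes at most $-\log(f^k)^\#(y)+O(n\ell)$. So it suffices to prove
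\begin{equation}\label{eq:segment}
(f^k)^\#(y)\ge s^3/8,\qquad\text{where } s:=M^{-n}/2 .
\end{equation}
If $|h'(y)|\ge\frac12$, this follows from $|h'(y)|\le(f^k)^\#(y)\,M^{n-k}$.

Suppose that $|h'(y)|<\frac12$, and conjugate by a rotation so that $y'=0$. The map $h$ is $M^n$-Lipschitz for $\dist$, so $|h|<1$ on $\{|z|\le s\}$. The Schwarz lemma gives $|h(z)-h'(0)z|\le2|z|^2/s^2$ there. Thus $|h(z)|\le\frac34|z|$ on $\Delta:=\{|z|<s^2/8\}$, and $\Delta$ lies in the Fatou component of $y'$.

The component of $y$ is mapped by $f^k$ onto that of $y'$, properly and without critical point, hence as a covering. So $f^k$ has an inverse branch $\phi$ on $\Delta$ with $\phi(0)=y$. Pick $b$ with $f^k(b)=\infty$. For $z\in\Delta$,
\[
\dist(\phi(z),b)\ge M^{-k}\dist(z,\infty)\ge s .
\]
If $R$ is a rotation sending $b$ to $\infty$, then $|R\circ\phi|\le\cot s\le1/s$ on $\Delta$. Cauchy's estimate gives $\phi^\#(0)\le|(R\circ\phi)'(0)|\le8/s^3$, which is \eqref{eq:segment}.
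\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:key} and~\ref{lem:sharp}, the error in \eqref{eq:full} is $O(n\ell)$. So Theorem~\ref{thm:approx} holds with $\sigma_1$ in place of $\sigma_2$, and we insert this bound in \eqref{eq:final}.
\end{proof}

\end{document}
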